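\documentclass[12pt]{iopart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\begin{document}

\title[Multiparticle Tsallis Distributions]{Multiparticle Momentum Distributions in proton - proton Collisions and Tsallis Thermodynamics with Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The thermodynamically consistent Tsallis distribution describes the one-particle spectra measured at the LHC. Here all many-particle equilibrium states of Tsallis type are determined. Equilibrium means detailed balance, in a volume of any size, under reactions which conserve four-momentum. The Tsallis form is assumed only for the particles accompanying a trigger particle, in an arbitrarily small acceptance, with parameters and rest frame depending freely on the trigger. It is proved that the inclusive distribution of any group of particles, with total energy $E$ and invariant mass $M$, is then proportional to
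$$
\left[1+(q-1)\frac{E}{T}+\kappa\,(q-1)^2\frac{M^2}{4T^2}\right]^{-q/(q-1)},
$$
and that such a state exists if and only if $0\le\kappa\le1$. The usual fit formula is the case $\kappa=0$. The other states carry collective flow and near-side correlations, although every species has an exact Tsallis spectrum. The parameter $q$ is the same for all species and all triggers, while the apparent temperature is linear in the squared hadron mass. This turns the statement that a hadronic system obeys Tsallis thermodynamics into a set of relations which can be tested.
\end{abstract}
\maketitle

\section{Introduction}
Transverse momentum spectra are among the best measured features of p - p collisions at the Large Hadron Collider (LHC). They are described well by the Tsallis distribution~\cite{tsallis} in its thermodynamically consistent form~\cite{worku}. Azmi and Cleymans~\cite{azmi1} fitted ALICE, ATLAS and CMS data with a sum of pion, kaon and proton terms sharing three parameters, $q$, $T$ and $V$. They found compatible values of $q$ under very different kinematic conditions and concluded that the system can be regarded as obeying Tsallis thermodynamics. The fits have since been extended to 200 GeV~\cite{azmi2} and to selected classes of events~\cite{classes}.

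This evidence concerns one particle at a time. It leaves open which many-particle states are meant, and the connection with Tsallis ensembles is itself disputed~\cite{parvan}. An exact construction is known for a gas at rest with a gamma-distributed inverse temperature~\cite{wilk1,beck}. It gives a multiparticle Tsallis distribution which depends on the total energy only~\cite{wilk2,herrera} and is invariant under collisions~\cite{vignat}. Davis {\it et al}~\cite{davis} characterized its non-relativistic version by a condition on one particle given the others, assuming from the start that only the total energy matters. These states have no flow and no angular correlations.

Flow has been introduced in two ways. In the Tsallis blast-wave model~\cite{tbw} the local distribution is of Tsallis form, but the observed one is not. In the cluster model of Bialas~\cite{bialas}, boosted Boltzmann clusters give a spectrum which is numerically close to the Tsallis form. Wilk and W{\l}odarczyk~\cite{wilk3} recovered that form by adding temperature fluctuations, in the approximation of large Lorentz factors and $p_T\gg m$.

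An exact and complete classification, valid for all hadron masses, is presented here. Neither temperature fluctuations nor a flow profile is assumed. Both are derived, and exactly one new shape parameter turns out to be possible.

Two mathematical debts should be stated. Specifying a joint law through Pareto conditionals is an idea from statistics~\cite{arnold}. Also, the negative powers of quadratic polynomials which are Laplace transforms were classified by Letac and Weso{\l}owski~\cite{letac}. Sections 3.3 and 3.4 prove the case of their result needed here. The new content is that equilibrium and the Tsallis form force such a polynomial, together with the consequences for hadron spectra and correlations. No new fit to data is reported.

\section{Tsallis Distribution}
For a species with mass $m_i$ and degeneracy $g_i$, the consistent form of the distribution is~\cite{worku,azmi1}
\begin{equation}
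\frac{d^3N_i}{d^3p}=\frac{g_iV}{(2\pi)^3}\left[1+(q-1)\frac{u\cdot p-\mu_i}{T}\right]^{-q/(q-1)} .
\label{one}
\end{equation}
Here $u$ is the four-velocity of the rest frame, the metric is $(+,-,-,-)$ and $q>1$. The abbreviations
$$
n=\frac{q}{q-1}>1,\qquad a=\frac{T}{q-1}
$$
are used throughout. Up to a constant factor, Eq.~(\ref{one}) is $(\alpha+b\cdot p)^{-n}$ with a future timelike vector $b$.

Consider finitely many species, the lightest of which has mass $m>0$. An ensemble is a probability law for events, that is, for lists of species and momenta. Its inclusive density $\rho_r$ is the mean number of ordered $r$-tuples of distinct particles per $d^3p_1\cdots d^3p_r$.

Let ${\cal S}$ be the set of possible total four-momenta. It consists of $0$, the mass shells, and the set ${\cal D}$ of future vectors with $P^2\ge4m^2$. It is closed under addition. Two conditions are imposed.

\medskip
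\noindent{\bf (E) Equilibrium.} There is a bounded continuous function $F$ on ${\cal S}$, with $F(0)=1$, such that for every $V>0$ an ensemble exists with
\begin{equation}
\rho_r(p_1,\dots,p_r)=\left[\prod_{l=1}^r\frac{g_{i_l}V}{(2\pi)^3}\right]F(p_1+\dots+p_r),\qquad r\ge1 .
\label{equil}
\end{equation}

\noindent{\bf (T) Tsallis form.} For one trigger species and one associated species there are non-empty open subsets $U$ and $U'$ of their mass shells such that
\begin{equation}
F(k+p)=\left[\alpha(k)+b(k)\cdot p\right]^{-n(k)},\qquad k\in U,\quad p\in U',
\label{cond}
\end{equation}
with $b(k)$ future timelike and $n(k)>1$.
\medskip

Condition (E) gives equal weight to any two groups of particles which can turn into each other by a reaction conserving four-momentum. This is detailed balance with no net conserved charges. It also says that $V$ is a thermodynamic volume, which can be changed at fixed intensive parameters. The classical Boltzmann gas is the example $F=\exp(-u\cdot P/T)$.

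Condition (T) says that the particles accompanying a trigger of momentum $k$ follow Eq.~(\ref{one}) within some acceptance. The values of $q$, $T$ and $\mu$, the normalization and the frame may depend on $k$ in any way, not even continuously.

\medskip
\noindent{\bf Theorem.} {\it Conditions (E) and (T) hold if and only if, for all non-zero $P$ in ${\cal S}$,
\begin{equation}
F(P)=C\,Q(P)^{-n},\qquad Q(P)=1+\frac{u\cdot P}{a}+\kappa\,\frac{P^2}{4a^2},
\label{main}
\end{equation}
where $n>1$, $a>0$, $u$ is a future unit vector, $0<C\le1$ and
\begin{equation}
0\le\kappa\le1 .
\label{range}
\end{equation}
For each $V$ the ensemble is then unique. An event is empty with probability $1-C$. Otherwise it is an ideal Boltzmann gas whose inverse-temperature four-vector is drawn from the law given in Section 3.4.}
\medskip

For $\kappa=0$, Eq.~(\ref{main}) has the known multiparticle form~\cite{wilk2}. In general the total energy $E=u\cdot P$ is replaced by $E+\kappa M^2/(4a)$, where $M^2=P^2$.

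\section{Derivation details}

\subsection{Equilibrium states are mixtures of Boltzmann gases}
Only (E) is used in this step. We first show that
\begin{equation}
\sum_{j,l}c_jc_l\,F(P_j+P_l)\ge0
\label{pd}
\end{equation}
for any finite set of $P_j\in{\cal S}$ and real $c_j$.

Write each $P_j$ as a sum of on-shell momenta, the sum being empty if $P_j=0$. Around each of these momenta, of species $i$ say, choose a continuous function $h\ge0$ of small support with $g_i\int h\,d^3p=(2\pi)^3$. Let $N(h)$ be the sum of $h$ over the particles of that species in an event. Let $Y_j$ be the product of the variables $N(h)/V$ belonging to $P_j$.

By Eq.~(\ref{equil}), the terms of $\langle Y_jY_l\rangle$ in which all particles are distinct give a weighted average of $F$ near $P_j+P_l$, independent of $V$. The terms in which a particle is repeated are $O(1/V)$. In the inequality $\langle(\sum_jc_jY_j)^2\rangle\ge0$, let first $V\to\infty$ and then shrink the supports. This gives Eq.~(\ref{pd}).

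We now use the following theorem (\cite{bcr}, Theorem 4.2.8). A bounded real function satisfying Eq.~(\ref{pd}) on an abelian semigroup ${\cal S}$ with zero is the integral of $\chi(P)$ with respect to a finite positive Radon measure on the maps
$$
\chi:{\cal S}\to[-1,1],\qquad \chi(0)=1,\qquad \chi(P+P')=\chi(P)\chi(P') ,
$$
taken with the topology of pointwise convergence.

One such map vanishes at all $P\ne0$. Any other has $\chi(P_0)\neq0$ for some $P_0\ne0$. For each $P\in{\cal S}$ the vector $jP_0-P$ lies in ${\cal D}$ when the integer $j$ is large. Hence $\chi(P)\chi(jP_0-P)=\chi(P_0)^j\ne0$, and $\chi$ has no zeros. On $2{\cal D}$ it is positive, because $\chi(P)=\chi(P/2)^2$ there. Since ${\cal S}+2{\cal D}\subset2{\cal D}$, it is positive everywhere.

Thus $-\ln\chi$ is additive and non-negative on ${\cal S}$. It extends to an additive function on ${\cal S}-{\cal S}$, which is all of Minkowski space. An additive function bounded below on an open set is linear. Therefore $\chi(P)=e^{-\beta\cdot P}$, where $\beta$ lies in the closed forward cone and depends continuously on $\chi$. Consequently
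\begin{equation}
F(P)=\int e^{-\beta\cdot P}\,dW(\beta),\qquad P\in{\cal S},\quad P\ne0 ,
\label{laplace}
\end{equation}
with a positive measure $W$ of total mass $C\le F(0)=1$. Eq.~(\ref{laplace}) extends $F$ to a real-analytic function on the open forward cone.

\subsection{The quadratic form}
By (T) the measure $W$ is not zero, so $F>0$. For fixed $k\in U$, the function $F(k+p)^{-1/n(k)}$ is analytic on the connected mass shell of $p$. Eq.~(\ref{cond}) therefore holds on that entire shell.

Let $m_t$ and $m_a$ be the trigger and associated masses, and let $\Sigma_k$ be the associated shell translated by $k$. On $\Sigma_k$ we have $F=A_k^{-n(k)}$, with the affine function
$$
A_k(P)=\alpha(k)+b(k)\cdot(P-k).
$$

Take two different triggers $k,k'\in U$. Their difference is spacelike, so in a suitable frame $k-k'=(0,0,0,\delta)$ and $k_z=\delta/2$. The point $P=k+p$ of $\Sigma_k$ also lies on $\Sigma_{k'}$ exactly when $p_z=-\delta/2$. The intersection is thus an unbounded two-dimensional hyperboloid, whose affine span is the hyperplane $P\cdot(k-k')=0$.

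On this intersection $A_k^{n(k)}=A_{k'}^{n(k')}$. Because $b(k)$ and $b(k')$ are future timelike, both $A_k$ and $A_{k'}$ lie between positive multiples of $P^0$ as $P^0\to\infty$. It follows that $n(k)=n(k')\equiv n$.

The two affine functions now agree on the intersection, and hence on its span:
\begin{equation}
A_k(P)-A_{k'}(P)=\lambda_{kk'}\,P\cdot(k-k') .
\label{diff}
\end{equation}
Adding this relation around three different triggers gives
$$
\lambda_{12}(k_1-k_2)+\lambda_{23}(k_2-k_3)+\lambda_{31}(k_3-k_1)=0 .
$$
Three different points of a massive shell are never collinear, so $\lambda_{12}=\lambda_{23}=\lambda_{31}$. Any two pairs of triggers are linked by such triples. All the $\lambda_{kk'}$ therefore equal one constant, $2c$.

By Eq.~(\ref{diff}), the affine function $A_k(P)-2c\,k\cdot P$ is independent of $k$. On $\Sigma_k$ one has $2k\cdot P=P^2+m_t^2-m_a^2$. Hence, with constants $d$, $b$ and $c$,
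\begin{equation}
F(P)^{-1/n}=d+b\cdot P+cP^2
\label{quad}
\end{equation}
on the union of the $\Sigma_k$. This union contains an open set, since the map $(k,p)\mapsto k+p$ has rank four when $p$ is not proportional to $k$. By analyticity, Eq.~(\ref{quad}) holds in the whole open forward cone.

\subsection{The range of $\kappa$}
Put $P=te$, where $t>0$ and $e$ is any future unit vector. By Eq.~(\ref{laplace}), $F(te)$ is positive and non-increasing, and it tends to $C$ as $t\to0$. Hence $d=C^{-1/n}$, $c\ge0$ and $b\cdot e\ge0$.

If $c=0$, then $b=b(k)$, which is future timelike.

If $c>0$, suppose that $d+t\,b\cdot e+ct^2$ has non-real roots $-\sigma\pm i\omega$, with $\sigma\ge0$ and $\omega>0$. Then $F(te)$ is a positive multiple of
$$
\frac{1}{[(t+\sigma)^2+\omega^2]^{n}}
=\frac{\sqrt\pi}{\Gamma(n)}\int_0^\infty e^{-(t+\sigma)x}\left(\frac{x}{2\omega}\right)^{n-1/2}J_{n-1/2}(\omega x)\,dx .
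$$
The Bessel function changes sign, whereas Eq.~(\ref{laplace}) represents $F(te)$ by a positive measure. This contradicts the uniqueness of the Laplace transform.

The roots are thus real, and $b\cdot e\ge2\sqrt{cd}>0$ for every $e$. The infimum of $b\cdot e$ is positive only if $b$ is future timelike, and it then equals $\sqrt{b^2}$. Hence $b^2\ge4cd$.

In both cases set
$$
u=\frac{b}{\sqrt{b^2}},\qquad a=\frac{d}{\sqrt{b^2}},\qquad \kappa=\frac{4cd}{b^2}.
$$
This gives Eqs.~(\ref{main}) and (\ref{range}).

\subsection{Existence and uniqueness}
A probability law for $\beta$ with $\langle e^{-\beta\cdot P}\rangle=Q(P)^{-n}$ is needed. For $\kappa=0$ take $\beta=xu$, where $x$ has the gamma density $a^nx^{n-1}e^{-ax}/\Gamma(n)$, as in~\cite{wilk1}.

For $0<\kappa\le1$ we use the Riesz integral over the forward cone~\cite{riesz},
\begin{equation}
\int(\beta^2)^{s-2}e^{-\beta\cdot K}\,d^4\beta=2^{2s-1}\pi\,\Gamma(s)\Gamma(s-1)\,(K^2)^{-s},
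\label{riesz}
\end{equation}
valid for $s>1$ and future timelike $K$. In the rest frame of $K$ the left side equals $2\pi B(3/2,s-1)\Gamma(2s)(K^0)^{-2s}$, and the duplication formula gives the right side.

With $\Lambda=2a/\kappa$, the function
\begin{equation}
w_s(\beta)=\frac{\Lambda^{2s}\,(\beta^2)^{s-2}\,e^{-\Lambda u\cdot\beta}}{2^{2s-1}\pi\,\Gamma(s)\Gamma(s-1)}
\label{wishart}
\end{equation}
is therefore a probability density on the cone. Its Laplace transform is $X^{-s}$, where
$$
X=\frac{(P+\Lambda u)^2}{\Lambda^2}=1-\kappa+\kappa\,Q(P)\ge1 .
$$
The binomial series gives
\begin{equation}
Q^{-n}=\sum_{j=0}^\infty\pi_j\,X^{-n-j},\qquad
\pi_j=\frac{\Gamma(n+j)}{\Gamma(n)\,j!}\,\kappa^n(1-\kappa)^j .
\label{nbd}
\end{equation}
The weights $\pi_j$ are non-negative and sum to one. The required density is $\sum_j\pi_jw_{n+j}$. The condition $s>1$ is always met, because $q/(q-1)>1$.

With probability $C$, draw $\beta$ from this law and generate independent Poisson particles with densities $g_iVe^{-\beta\cdot p}/(2\pi)^3$. Otherwise leave the event empty. The inclusive densities are given by Eqs.~(\ref{equil}) and (\ref{main}), so (E) holds. On a mass shell, $Q(k+p)$ is affine in $p$ with the future timelike coefficient $u/a+\kappa k/(2a^2)$, so (T) holds.

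Finally, $F\le1$. The joint factorial moments of the particle numbers in bounded momentum regions are thus bounded by those of a Poisson process. Their generating functions converge everywhere and determine the ensemble. This completes the proof of the theorem.

\section{Results}
From now on empty events are left out, so that $C=1$, and $u$ is taken at rest.

\subsection{Spectra of identified particles}
For a single particle $P^2=m_i^2$. Eq.~(\ref{main}) then becomes exactly Eq.~(\ref{one}), with common $q$, $T$ and $V$ and with
\begin{equation}
\mu_i=-\kappa\,\frac{(q-1)\,m_i^2}{4T}.
\label{mu}
\end{equation}
This effective chemical potential is the same for particles and antiparticles. As is known~\cite{ryb}, it can be absorbed into the other parameters. At mid-rapidity,
\begin{equation}
\left.\frac{d^2N_i}{dp_T\,dy}\right|_{y=0}=g_iV_i\,\frac{p_T\,m_T}{(2\pi)^2}\left[1+(q-1)\frac{m_T}{T_i}\right]^{-q/(q-1)},
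\label{fit}
\end{equation}
where
\begin{equation}
T_i=T+\kappa\,\frac{(q-1)^2m_i^2}{4T},\qquad V_i=V\left(\frac{T}{T_i}\right)^{q/(q-1)} .
\label{Ti}
\end{equation}
Separate fits to different species must therefore give the same $q$ and the same $V_iT_i^{q/(q-1)}$. They must also satisfy the parameter-free relation
\begin{equation}
T_p-T_\pi=\frac{m_p^2-m_\pi^2}{m_K^2-m_\pi^2}\,(T_K-T_\pi)\simeq3.84\,(T_K-T_\pi)\ge0 .
\label{test}
\end{equation}

The pion spectrum alone cannot determine $\kappa$. If $T_\pi\ge(q-1)m_\pi$, as is amply the case for the LHC values, every $\kappa$ in $[0,1]$ reproduces it exactly with
$$
2T=T_\pi+\sqrt{T_\pi^2-\kappa(q-1)^2m_\pi^2}
$$
and with $V$ taken from Eq.~(\ref{Ti}).

The model of~\cite{azmi1,azmi2} uses Eq.~(\ref{one}) with $\mu_i=0$ and common parameters for different masses. Under (E) this forces Eq.~(\ref{main}) with $\kappa=0$, even if (T) is not assumed. Indeed, averaging Eq.~(\ref{laplace}) over the directions of ${\bf p}$ at a fixed energy $E$ above both masses gives
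$$
\int e^{-\beta^0E}\,\frac{\sinh(|\vec\beta|\,|{\bf p}|)}{|\vec\beta|\,|{\bf p}|}\,dW(\beta).
$$
This increases strictly with $|{\bf p}|$ unless $\vec\beta=0$ almost surely. Equality for two masses thus excludes flow, and Laplace inversion gives the gamma law. As an equilibrium state, that model has no angular correlations of any order.

\subsection{Particle ratios}
Integrating Eq.~(\ref{fit}) over $p_T$, as in~\cite{ryb,azmi2}, and using Eq.~(\ref{Ti}) gives
\begin{equation}
\left.\frac{dN_i}{dy}\right|_{y=0}\propto g_i\,\frac{(2-q)m_i^2+2m_iT_i+2T_i^2}{\left[T_i+(q-1)m_i\right]^{1/(q-1)}}
\label{yield}
\end{equation}
for $q<3/2$, with a factor common to all species. Table~\ref{tab} evaluates these expressions at the values of $q$ and $T$ fitted to the 7 TeV ATLAS data in~\cite{azmi2}.

\begin{table}[ht]
\caption{\label{tab}Apparent temperatures (MeV) and particle ratios from Eqs.~(\ref{Ti}) and (\ref{yield}), for $q=1.15$ and $T=75$ MeV.}
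\centering
\begin{tabular}{cccccc}
\hline
$\kappa$ & $T_\pi$ & $T_K$ & $T_p$ & $K/\pi$ & $p/\pi$\\
\hline
0 & 75.0 & 75.0 & 75.0 & 0.32 & 0.166\\
0.5 & 75.7 & 84.1 & 108.0 & 0.23 & 0.073\\
1 & 76.5 & 93.3 & 141.0 & 0.17 & 0.036\\
\hline
\end{tabular}
\end{table}

The measured ratios are about $0.13$ for $K/\pi$ and $0.055$ for $p/\pi$~\cite{alice}. The case $\kappa=0$ overshoots both by a factor of two to three. A positive $\kappa$ lowers both, and the allowed range contains the measured $p/\pi$.

This is an illustration and not a determination of $\kappa$. Decays and strangeness suppression are ignored, and $K/\pi$ remains too high. A large $\kappa$ also hardens the proton spectrum, whereas the fits at 0.9 TeV in~\cite{worku} show no clear rise of $T_i$ with mass.

\subsection{Flow}
Differentiating $-n\ln Q$ at $P=0$ gives $\langle\beta^0\rangle=q/T$ and
\begin{equation}
\frac{{\rm Var}\,\beta^0}{\langle\beta^0\rangle^2}=\left(1-\frac{\kappa}{2}\right)\frac{q-1}{q},\qquad
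\frac{\langle|\vec\beta|^2\rangle}{\langle\beta^0\rangle^2}=\frac{3\kappa}{2}\,\frac{q-1}{q}.
\label{var}
\end{equation}
For $\kappa=0$ this is the relation of~\cite{wilk1}, written for the exponent $q/(q-1)$. In a Tsallis state, flow can replace up to one half of the variance of $\beta^0$, and no more.

Let $\kappa>0$, and let ${\bf w}=\vec\beta/\sqrt{\beta^2}$ be the spatial part of the flow four-velocity. Integrating Eq.~(\ref{wishart}) over $\sqrt{\beta^2}$ gives the density
$$
\frac{\Gamma(s+1/2)}{\pi^{3/2}\,\Gamma(s-1)}\,(1+{\bf w}^2)^{-s-1/2}.
$$
Summing over $s=n+j$ with the weights of Eq.~(\ref{nbd}) gives
\begin{equation}
\frac{dW}{d^3w}=\frac{\kappa^n\,\Gamma(n+1/2)}{\pi^{3/2}\,\Gamma(n)}
\left[\frac{n-1}{(\kappa+{\bf w}^2)^{n+1/2}}+\frac{(n+1/2)(1-\kappa)}{(\kappa+{\bf w}^2)^{n+3/2}}\right].
\label{flow}
\end{equation}
A power law in the Lorentz factor, of the kind postulated for transverse boosts in~\cite{bialas}, is thus derived. Its exponent is fixed by $q$. For $n>2$,
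$$
\langle{\bf w}^2\rangle=\frac{3\kappa\,(n-2+\kappa)}{2(n-1)(n-2)} .
$$
At $q=1.15$ the root mean square of $|{\bf w}|$ can be as large as $0.51$ without any departure of the spectra from the Tsallis form.

\subsection{Triggered spectra and correlations}
Suppose that any number of trigger particles, with total four-momentum $K$, has been observed. The inclusive densities of the remaining particles are given by $F(K+P)/F(K)$. Expanding $Q(K+P)$ shows that this is again of the form (\ref{main}), with
\begin{eqnarray}
q_K=q,\qquad u_K\propto u+\frac{\kappa K}{2a},\nonumber\\
T_K=\frac{T\,Q(K)}{\sqrt{1-\kappa+\kappa Q(K)}},\qquad
\kappa_K=\frac{\kappa\,Q(K)}{1-\kappa+\kappa Q(K)} .
\label{trigger}
\end{eqnarray}
Since $Q(K)>1$, a trigger always raises the temperature and never changes $q$. The same pattern was seen in~\cite{azmi1} for events with many charged particles, although a multiplicity cut is not the same selection as a momentum trigger. For every $\kappa>0$, harder triggers drive $\kappa_K$ to its upper limit 1.

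For two particles at $y=0$ with azimuthal separation $\Delta\phi$,
\begin{equation}
\rho_2\propto(A-B\cos\Delta\phi)^{-q/(q-1)},
\label{azimuth}
\end{equation}
where
$$
A=1+\frac{m_{T1}+m_{T2}}{a}+\kappa\,\frac{m_1^2+m_2^2+2m_{T1}m_{T2}}{4a^2},\qquad
B=\kappa\,\frac{p_{T1}\,p_{T2}}{2a^2}.
$$
Thus $\rho_2^{-(q-1)/q}$ must be a straight line in $\cos\Delta\phi$. The ratio $B/A$ gives a second measurement of $\kappa$, independent of the mass splitting in Eq.~(\ref{Ti}).

For a single trigger of energy $E_k$, let the associated particle have energy $zE_k$ and opening angle $\theta$. As $E_k\to\infty$ at fixed $z$ and $E_k\theta^2$, one has $2k\cdot p\simeq zE_k^2\theta^2$ and $Q(k)\simeq E_k/a$, so that
\begin{equation}
\frac{F(k+p)}{F(k)}\to\left[1+z+\kappa\,\frac{zE_k\theta^2}{4a}\right]^{-q/(q-1)} .
\label{jet}
\end{equation}
For $\kappa>0$ this is a jet-like cone whose width falls as $E_k^{-1/2}$. A near-side peak is therefore not, by itself, evidence against Tsallis equilibrium.

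A real event need not be a single equilibrated source. If it contains a Poisson number of independent sources, its connected $r$-particle densities are proportional to the inclusive densities of one source. Eqs.~(\ref{fit})--(\ref{yield}) are then unchanged, with $V$ the mean total volume, and Eq.~(\ref{azimuth}) applies to $\rho_2-\rho_1\rho_1$. Recoil between sources, longitudinal expansion and quantum statistics are not included.

\section{Conclusions}
\noindent All equilibrium states, in the sense of condition (E), whose triggered spectra have the consistent Tsallis form have been found. They are given by Eq.~(\ref{main}), which contains one shape parameter beyond $q$ and $T$. Its allowed range is exactly $0\le\kappa\le1$.

The Tsallis form of one two-particle distribution, in an arbitrarily small acceptance, fixes the spectra of all species and the correlations of all orders. The equality of $q$ among species and triggers follows as a consequence.

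The model used in earlier fits is the end point $\kappa=0$. The remaining states have flow and near-side correlations while keeping exact Tsallis spectra. All of them are mixtures of ordinary Boltzmann gases.

Whether p - p collisions realize one of these states is not decided here. Eqs.~(\ref{Ti}), (\ref{test}) and (\ref{azimuth}) provide the tests. Because the classification is complete, a significant violation of them for directly emitted hadrons would exclude every state of this kind.

\end{document}
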